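\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem*{qu}{Question}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pp}{\mathbb{P}}

\title[Real-fibered morphisms and Fano threefolds]{Real-fibered morphisms of Fano threefolds, K3 surfaces and Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Ahlfors, topology decides whether a real curve has a real-fibered morphism to the projective line. Kummer, Le Texier and Manzaroli classified the finite real-fibered morphisms from del Pezzo surfaces to the plane. We treat the next dimension. Exactly $16$ of the $105$ families of Fano threefolds contain a member with a finite real-fibered morphism to $\pp^3$, and there are $19$ possibilities for the family, the divisor class and the real part. In $15$ of these cases we give a topological criterion for the existence of the morphism, and in the other four we prove that there is no such criterion. We also determine all real-fibered divisor classes on K3 and Enriques surfaces. Finally, we show that Ahlfors' theorem has no general analogue in any dimension $n\geq2$, even for hypersurfaces up to rigid isotopy.
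\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this article is the existence of morphisms to projective space under which only real points have a real image. Unless we say otherwise, varieties are smooth, projective and geometrically irreducible over $\R$ and have real points. Morphisms, divisor classes and sections are real.

\begin{Def}
Let $X$ be a variety of dimension $n$. A morphism $f:X\to\pp^n$ is \emph{real-fibered} if $f^{-1}(\pp^n(\R))=X(\R)$. In this case we also call the divisor class $D$ of $f^*\cO(1)$ \emph{real-fibered}. An embedded variety is \emph{hyperbolic} if some linear projection to $\pp^n$, with center disjoint from the variety, is real-fibered.
\end{Def}

Ahlfors \cite{Ahl} proved that a curve $C$ has a real-fibered morphism precisely when it is \emph{separating}, that is, when $C(\C)\setminus C(\R)$ is disconnected. For $n\geq2$, Kummer and Shamovich \cite{KS} showed that a real-fibered morphism forces $X(\R)$ to consist of $s$ spheres and $r$ real projective spaces, with $D^n=2s+r$. We write this as $X(\R)\simeq sS^n\sqcup r\R\pp^n$. The preimage of a general line is then a separating curve with $s+r$ real components. Its genus is therefore $s+r-1+2\gamma$ for an integer $\gamma\geq0$.

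Kummer, Le Texier and Manzaroli found all del Pezzo surfaces with a finite real-fibered morphism or a hyperbolic embedding, together with the divisor classes \cite[Thms.~1.2, 1.6, 1.7]{KLM}. On these surfaces $\gamma$ is always zero, and their existence proof rests on properties of $M$-curves. Our main result is the classification in dimension three, where $\gamma$ is positive in most cases. A \emph{curve section} of $D$ is a smooth curve cut out transversally by $n-1$ sections of $D$.

\begin{thm}\label{thm:fano}
Let $X$ be a Fano threefold with $X(\R)\simeq sS^3\sqcup r\R\pp^3$. If $D$ is the class of a finite real-fibered morphism $X\to\pp^3$, then $(X_\C,D,s,r)$ belongs to one of the $19$ rows of Table~\ref{tb:list}. Every row occurs.

Conversely, assume that $(X_\C,D,s,r)$ belongs to the table and that $\cO(D)$ is topologically nontrivial on each component $\R\pp^3$.
\begin{enumerate}
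\item In the six rows with $\gamma=0$, the class $D$ is real-fibered.
\item In the nine rows with $\gamma=1$, the class $D$ is real-fibered if and only if some (equivalently, every) curve section meeting all $s$ spheres is separating and has exactly $s$ real components.
\end{enumerate}
In these $15$ rows, the existence of a finite real-fibered morphism is invariant under real deformation. In each of the four remaining rows it is not.
\end{thm}

\begin{cor}\label{cor:hyp}
The families of Fano threefolds having a member with a hyperbolic embedding are, in the Mori--Mukai numbering,
\begin{center}
1-1, 1-2, 1-3, 1-4, 1-5, 1-11, 1-12, 1-13, 1-14, 1-16, 1-17, 2-2, 2-6, 2-8, 2-18, 3-1.
\end{center}
\end{cor}

Part $(2)$ of Theorem~\ref{thm:fano} holds in every dimension.

\begin{thm}\label{thm:mukai}
Let $X$ be a K3 surface or a Fano variety of dimension $n\geq3$. Let $D$ be ample and base-point free with $K_X+(n-2)D=0$, and write $D^n=2s$. The following are equivalent:
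\begin{enumerate}
\item $D$ is real-fibered;
\item $X(\R)\simeq sS^n$, and some curve section meeting all the spheres is separating with exactly $s$ real components;
\item $X(\R)\simeq sS^n$, and every curve section meeting all the spheres is separating with exactly $s$ real components.
\end{enumerate}
\end{thm}

For surfaces we can remove the reference to curves and allow non-finite morphisms. Let $[X(\R)]\in H^2(X(\C);\Z_2)$ be the class dual to the real part.

\begin{thm}\label{thm:surf}
Let $X$ be a surface with numerically trivial canonical class. It has a real-fibered morphism to $\pp^2$ if and only if one of the following holds:
\begin{enumerate}
\item $X$ is a K3 surface, $X(\R)\simeq sS^2$, and there is $D\in\Pic(X)$ with $D^2=2s$ and $D\equiv[X(\R)]\bmod 2$;
\item $X$ is an Enriques surface and $X(\R)\simeq sS^2\sqcup4\R\pp^2$.
\end{enumerate}
In the first case the real-fibered classes are the nef classes $D$ as in $(1)$. In the second case they are the nef classes with $D^2=2s+4$ that are topologically nontrivial on all four planes.
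\end{thm}

It is pointed out in \cite{KLM} that no topological characterisation in the style of Ahlfors is known for $n\geq2$, and \cite[Ex.~3.2]{KLM} shows that the real part of a surface alone does not give one. We prove that none exists, even if one may use the complex points, the conjugation and a polarisation. Two hypersurfaces are \emph{rigidly isotopic} if a path of smooth real hypersurfaces joins them.

\begin{thm}\label{thm:noahlfors}
For every $n\geq2$ there are rigidly isotopic smooth hypersurfaces $X,X'\subset\pp^{n+1}$ such that $X$ has a hyperbolic embedding, while $X'$ has no real-fibered morphism to $\pp^n$.
\end{thm}

Section~\ref{sec:pre} fixes notation. In Section~\ref{sec:nec} we derive Table~\ref{tb:list} from Smith theory, a parity condition and Mori theory. Section~\ref{sec:crit} contains the sufficient conditions and the proof of Theorem~\ref{thm:mukai}. We apply them to surfaces in Section~\ref{sec:surf}. In Section~\ref{sec:ex} we realise every row of the table. Section~\ref{sec:def} treats deformations and finishes the proofs of Theorems~\ref{thm:fano} and~\ref{thm:noahlfors}.

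\section{Preliminaries and notation}\label{sec:pre}
We write $K$ for the canonical class and $\ell(D)=h^0(X,\cO(D))$. Since $X(\R)\neq\emptyset$, every Galois invariant class in $\Pic(X_\C)$ is real. Let $w(D)\in H^1(X(\R);\Z_2)$ be the first Stiefel--Whitney class of the real line bundle given by $D$. In particular $w(K)=w_1(X(\R))$. Each component of $X(\R)$ is Zariski dense, and the number of components is a birational invariant.

Let $D$ be base-point free with $D^n>0$. A \emph{point section} of $D$ is a finite set cut out transversally by $n$ sections.

\begin{lem}\label{lem:gen}
Let $n\geq2$.
\begin{enumerate}
\item Curve sections are geometrically irreducible, and every point section lies on one. A section of $D$ that vanishes on a curve or point section is a linear combination of its equations.
\item Let $k\leq\ell(D)-n$, respectively $k\leq\ell(D)-n+1$. Then $k$ general real points impose independent conditions on $H^0(D)$ and lie on a point section, respectively a curve section.
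\end{enumerate}
\end{lem}

\begin{proof}
By Bertini's theorem, general combinations of the equations cut out a chain of smooth subvarieties. Those of positive dimension are connected, because $D$ is nef and big. At each step the kernel of the restriction of sections is spanned by the new equation. This gives $(1)$, also over $\C$.

Hence a point section imposes $\ell(D)-n$ conditions and a curve section imposes $\ell(D)-n+1$ conditions. So some complex $k$-tuple has the properties in $(2)$. These properties are Zariski open in $X^k$. For a real tuple the equations can be chosen real, since transversality is Zariski open too.
\end{proof}

\begin{Def}
A base-point free class $D$ with $D^n>0$ is \emph{admissible} if the birational morphism $X\to X_D=\Proj\bigoplus_mH^0(mD)$ is an isomorphism over a neighbourhood of $X_D(\R)$. This holds in particular when $D$ is ample.
\end{Def}

For Fano threefolds we use the tables in \cite{MM} and \cite[Ch.~12]{IP}. We write $\rho$ for the rank of $\Pic(X_\C)$, and $H$ for the ample generator when $\rho=1$. On a double cover of $\pp^1\times\pp^2$, the pull-backs of $\cO(1,0)$ and $\cO(0,1)$ are $A$ and $B$. It is a known consequence of the classification that $H^*(X(\C);\Z)$ has no torsion. So the total Betti number with $\Z_2$-coefficients is
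\[ b=2+2\rho+2h^{1,2}. \]
Conjugation permutes the extremal rays of $X_\C$ and preserves their types. The contraction of an invariant face is defined over $\R$.

\section{Necessary conditions}\label{sec:nec}
Part $(1)$ of the next lemma is \cite[Thm.~2.19, Cor.~2.20]{KS}. As in \cite[Lem.~3.1]{KLM}, it applies to non-finite morphisms as well, since a real-fibered morphism is finite over a Zariski neighbourhood of $\pp^n(\R)$.

\begin{lem}\label{lem:nec}
Let $n\geq2$ and let $f:X\to\pp^n$ be real-fibered with class $D$.
\begin{enumerate}
\item The morphism $f$ is unramified along $X(\R)$. We have $X(\R)\simeq sS^n\sqcup r\R\pp^n$ and $D^n=2s+r$, and $w(D)\neq0$ on each $\R\pp^n$.
\item $(K+(n-2)D).D^{n-1}=r-4+4\gamma$.
\item If $n=2$, then $[X(\R)]\equiv D\bmod2$, and $\chi(\cO_X)+\gamma$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
Part $(2)$ is the Adjunction Formula for the preimage $C$ of a general line, whose genus is $g=s+r-1+2\gamma$. The first claim of $(3)$ holds because $X(\R)$ is the transversal preimage of $\pp^2(\R)$, which is dual to the hyperplane class modulo $2$.

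For the second claim, consider $\cV=f_*\cO_X$. It is reflexive, hence locally free, of rank $d=2s+r$. The sheaf $R^1f_*\cO_X$ is supported at finitely many non-real points, so $\chi(\cO_X)\equiv\chi(\cV)\bmod2$. Restriction to a general line gives
\[ c_1(\cV)=1-g-d=s-2u,\qquad u=2s+r-1+\gamma. \]
The real part of $\cV$ is the bundle of functions on the fibers of the covering $X(\R)\to\pp^2(\R)$. It is the sum of a trivial bundle and $s$ copies of the nontrivial line bundle. The Chern classes of a real algebraic bundle on $\pp^2$ reduce to the Stiefel--Whitney classes of its real part, as one sees from a resolution by sums of line bundles. Hence $c_2(\cV)\equiv\binom s2\bmod 2$. By Riemann--Roch,
\[ \chi(\cV)=d+\tfrac12c_1(c_1+3)-c_2\equiv r+\tbinom s2+u-\tbinom s2\equiv\gamma+1\pmod2.\qedhere \]
\end{proof}

For the rest of this section, $X$ is a Fano threefold and $f:X\to\pp^3$ is finite and real-fibered, with class $D$ and degree $d=D^3$. Smith theory is also used to bound real parts of Fano threefolds in \cite{FM}.

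\begin{lem}\label{lem:three}
The following hold.
\begin{enumerate}
\item $w(K)=0$, and $X$ is not the blow-up of a threefold along a smooth curve with real points.
\item If $X(\R)$ is connected, then $\rho=1$.
\item $X_\C$ is neither a $\pp^2$-bundle over $\pp^1$ nor a product $\pp^1\times S$ with $\rho\geq4$.
\item $2s+4r\leq b$ and $d<b$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Both $S^3$ and $\R\pp^3$ are orientable. A blow-up as in the statement would contain a real line on which $K$ has degree $-1$.

$(2)$ Here $d\leq2$, and smooth double covers of $\pp^3$ have Picard rank one.

$(3)$ In the first case $\rho=2$. The other ray does not give a fibration over $\pp^1$, as we would then obtain a finite map to $\pp^1\times\pp^1$. In the second case the projection to $\pp^1$ contracts the face spanned by the divisorial rays. So in both cases the smooth fibration over a curve is real, and $X(\R)$ fibers over a circle. But its components have finite fundamental groups.

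$(4)$ The first claim is the Smith inequality, and it implies the second unless $r=0$ and $2s=b$. In that case $X$ is maximal, so the restriction $H^*_G(X(\C);\Z_2)\to H^*_G(X(\R);\Z_2)$ is injective, where $G=\operatorname{Gal}(\C/\R)$. Let $L$ be the primitive class of which $-K$ is a positive multiple. Its equivariant Euler class modulo $2$ is nonzero, since it is nonzero in $H^2(X(\C);\Z_2)$. On the union of spheres $X(\R)$, however, $L$ has an invariant section without zeros. So this class restricts to zero, a contradiction.
\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{|c|l|c|c|c|c|c|}
\hline
family & $X_\C$ & $D$ & $D^3$ & $s$ & $r$ & $\gamma$\\\hline\hline
1-17 & $\pp^3$ & $H$ & 1&0&1&0\\
1-16 & quadric & $H$ & 2&1&0&0\\
1-12 & quartic double solid & $H$ & 2&0&2&0\\
1-13 & cubic & $H$ & 3&1&1&0\\
1-14 & intersection of two quadrics & $H$ & 4&2&0&0\\
2-18 & double $\pp^1\times\pp^2$, branched in degree $(2,2)$ & $A+B$ & 6&3&0&0\\\hline
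1-1 & sextic double solid & $-K$ & 2&1&0&1\\
1-2 & quartic or double quadric & $-K$ & 4&2&0&1\\
1-3 & intersection of a quadric and a cubic & $-K$ & 6&3&0&1\\
1-4 & intersection of three quadrics & $-K$ & 8&4&0&1\\
1-5 & Gushel--Mukai threefold & $-K$ & 10&5&0&1\\
2-6 & Verra threefold & $-K$ & 12&6&0&1\\
3-1 & double $(\pp^1)^3$, branched in degree $(2,2,2)$ & $-K$ & 12&6&0&1\\
2-8 & double $\operatorname{Bl}_p\pp^3$, branched anticanonically & $-K$ & 14&7&0&1\\
1-12 & quartic double solid & $-K$ & 16&8&0&1\\\hline
2-2 & double $\pp^1\times\pp^2$, branched in degree $(2,4)$ & $A+2B$ & 24&12&0&3\\
1-11 & sextic in $\pp(1,1,1,2,3)$ & $3H$ & 27&13&1&3\\
1-2 & quartic or double quadric & $2H$ & 32&16&0&5\\
1-1 & sextic double solid & $3H$ & 54&27&0&10\\\hline
\end{tabular}
\medskip
\caption{The ample real-fibered classes on Fano threefolds. The family and the pair $(s,r)$ determine the row.}\label{tb:list}
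\end{table}

\begin{prop}\label{prop:list}
The quadruple $(X_\C,D,s,r)$ belongs to Table~\ref{tb:list}.
\end{prop}

\begin{proof}
We use repeatedly the relation
\begin{equation}\label{eq:adj}
(K+D).D^2=r-4+4\gamma .
\end{equation}
Note also that if $f$ factors through a surjection $X\to Y$, then $Y\to\pp^3$ is real-fibered.

\smallskip
\emph{Case 1: $\rho=1$.} Write $D=kH$, so that $k^3H^3<b$. For $\pp^3$ and the quadric we have $b=4$. Thus $k=1$, and \eqref{eq:adj} determines $r$.

In index two, $H^3=1,\ldots,5$ and $b=46,24,14,8,4$ respectively. Suppose $k=1$. Then $d\geq2$, because $D$ has no base points, and \eqref{eq:adj} reads $-d=r-4+4\gamma$. So $d\leq4$, $r=4-d$ and $\gamma=0$. For $k\geq2$ the possibilities are $(H^3,k)=(2,2),(1,2),(1,3)$. In the first one $D=-K$, so $w(D)=0$ and $r=0$. In the second one, the map given by $|2H|$ has zero differential at the unique base point of $|H|$. This point is real, contrary to Lemma~\ref{lem:nec}. In the third one, \eqref{eq:adj} gives $r=13-4\gamma$. The preimage $S$ of a general plane has $\chi(\cO_S)=1+\ell(K+D)=4$, so $\gamma$ is odd by Lemma~\ref{lem:nec}(3). Since $27+3r=2s+4r\leq46$, we get $r=1$.

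In index one, $w(H)=0$ and so $r=0$. We have $H^3=2,4,\ldots,18,22$ and
\[ b=108,\ 64,\ 44,\ 32,\ 24,\ 18,\ 14,\ 10,\ 8,\ 4 \]
respectively. Therefore either $k=1$ and $H^3\leq12$, or $(H^3,k)$ is $(2,2)$, $(2,3)$ or $(4,2)$. In the case $(2,2)$, the morphism factors through a real-fibered map $\pp^3\to\pp^3$ of degree $8$, which Lemma~\ref{lem:nec} forbids. If $H^3=12$, then $X$ is rational over $\R$ since it has a real point \cite[Thm.~1.1]{KP}. So $X(\R)$ is connected, whereas $s=6$. The other cases are in the table.

\smallskip
\emph{Case 2: $\rho\geq2$ and $K+D$ is not nef.} Some extremal ray, with minimal rational curve $l$, satisfies $-K.l>D.l\geq1$. We use Mori's description of extremal contractions \cite[\S1.4]{IP}. By Lemma~\ref{lem:three}(3), all rays have length at most two. Hence $D.l=1$, and our ray gives the blow-up of a smooth point, a quadric bundle over $\pp^1$, or a $\pp^1$-bundle over a surface.

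For a blow-up, $f$ maps the exceptional divisor $E$ isomorphically onto a complex plane. That plane has infinitely many real points, and their preimages are real. So $E\cap\overline E$ contains a curve, and the ray is invariant. By \cite{BCW}, a threefold whose blow-up at a point is Fano is $\pp^3$, a quadric, or the blow-up of $\pp^3$ along a plane curve of degree at most three. In the last case the contraction to $\pp^3$ is unique, hence real. Thus $X(\R)$ is connected in all three cases, contrary to Lemma~\ref{lem:three}(2).

The quadric bundles are the families 2-18, 2-25 and 2-29. In the last two the other ray contracts $X$ onto $\pp^3$ or a quadric, so $X(\R)$ is again connected. In 2-18 we have $K=-A-2B$ and $D=aA+B$ with $a\geq1$. The left side of \eqref{eq:adj} is $-2a-2$. This forces $a=1$ and $r=\gamma=0$.

Let $\pi:X_\C\to S$ be a $\pp^1$-bundle. By the list of such Fano threefolds \cite{SW} and Lemma~\ref{lem:three}(3), there are two possibilities. Either $S=\pp^2$, $b=6$ and $(-K)^3\geq30$, or $S$ is $\pp^1\times\pp^1$ or $\mathbb F_1$, $b=8$ and $(-K)^3\geq36$. The class $K+2D$ is nef, by the bound on lengths, and has the form $\pi^*N$. If $N=0$, then $X$ has index two and \eqref{eq:adj} gives $d\leq4$, which happens only for $\rho=1$. Otherwise $-K_S.N\geq2$, and since $\pi_*K^2=-4K_S$ we find
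\[ 8d=(-K+\pi^*N)^3\geq(-K)^3+3K^2.\pi^*N\geq(-K)^3+24. \]
This contradicts $d<b$.

\smallskip
\emph{Case 3: $\rho\geq2$ and $N=K+D$ is nef.} Now
\begin{equation}\label{eq:nef}
(-K)^3+3K^2.N\leq d<b.
\end{equation}
Apart from the products already excluded, the families with $(-K)^3<b$ are the following.
\[
\begin{array}{c|ccccccccc}
\text{family}&\text{2-1}&\text{2-2}&\text{2-3}&\text{2-4}&\text{2-5}&\text{2-6}&\text{2-7}&\text{2-8}&\text{3-1}\\\hline
(-K)^3&4&6&8&10&12&12&14&14&12\\
b&50&46&28&26&18&24&16&24&24
\end{array}
\]
In 2-1, 2-3, 2-4, 2-5 and 2-7, exactly one ray is divisorial, so $X$ is a real blow-up along a curve. In 2-1, 2-4 and 2-5 this curve has odd degree ($1$, $9$ and $3$). It then has real points, contrary to Lemma~\ref{lem:three}(1). In 2-7 the curve lies on a quadric threefold, so $X(\R)$ is connected.

In 2-3, $X$ is the blow-up of a quartic double solid along the base curve of a pencil in $|H|$. Let $E$ be the exceptional divisor and $F=H-E$. Then $D=aH+a'F$ with $a,a'\geq1$, and $2a^3+6a^2a'<28$ gives $a=1$. A general real $S\in|F|$ is a del Pezzo surface of degree two, and $f|_S$ is its anticanonical map onto a real plane. The curve $E\cap S$ is the preimage of a real line. So $E$ has real points, which again contradicts Lemma~\ref{lem:three}(1).

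In 2-2, write $D=aA+a'B$ with $a,a'\geq1$. If $a'=1$, all sections of $D$ come from $\pp^1\times\pp^2$, which has no real-fibered morphism by Lemma~\ref{lem:nec}. So $a'\geq2$, and $6aa'^2<46$ gives $D=A+2B$. As $w(D)^2=w(A)^2=0$, we have $r=0$.

In 2-6, 2-8 and 3-1, the nef cone is spanned by a basis of $\Pic(X_\C)$. The products of $K^2$ with its elements are $(6,6)$, $(8,6)$ and $(4,4,4)$ respectively. So \eqref{eq:nef} forces $N=0$. Then $D=-K$ and $r=0$.
\end{proof}

\section{Interlacing and curve sections}\label{sec:crit}
Throughout this section, $n\geq2$ and $D$ is an admissible class such that
\begin{equation}\label{eq:top}
X(\R)\simeq sS^n\sqcup r\R\pp^n,\qquad D^n=2s+r,\qquad w(D)\neq0\text{ on each }\R\pp^n.
\end{equation}
We trivialise $\cO(D)$ on the spheres $S_1,\ldots,S_s$. A point section has an even number of points on each sphere and an odd number on each $\R\pp^n$. Call it \emph{full} if it meets all the spheres. A full point section consists of two points $p_i,q_i$ on each $S_i$ and one point on each $\R\pp^n$. We call it \emph{interlaced} if some $y_0\in H^0(D)$ satisfies $y_0(p_i)y_0(q_i)<0$ for all $i$.

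The following is a variant of the linking criterion \cite[Prop.~4.4]{KLM}.

\begin{lem}\label{lem:degree}
The class $D$ is real-fibered if and only if it has an interlaced full point section.
\end{lem}

\begin{proof}
Every real fiber of a real-fibered morphism is interlaced. Conversely, let $y_1,\ldots,y_n$ cut out an interlaced point section $Z$. After a perturbation, $y_0$ has no zero on $Z$, so $f=(y_0:\cdots:y_n)$ is a morphism. On $S_i$ it lifts to a map $S_i\to S^n$, for which $(1,0,\ldots,0)$ is a regular value with a single preimage. The lift is therefore surjective. On each $\R\pp^n$ the map $f$ is surjective because $w(D)^n\neq0$.

So every real point has at least $2s+r$ real preimages. They remain distinct in $X_D$, and $X_D\to\pp^n$ is finite of degree $2s+r$. Hence they fill the fiber in $X_D$, and by admissibility also the fiber in $X$.
\end{proof}

If a curve section $C$ contains a full point section, then $p_i$ and $q_i$ lie on the same component of $C(\R)$, since $\cO(D)$ is trivial on $S_i$. This is the setting of the next lemma; compare \cite[\S2.1]{KSh}.

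\begin{lem}\label{lem:weak}
Let $y$ be a section of a line bundle of degree $2s+r$ on a curve $C$. Assume that $y$ has two zeros $p_i,q_i$ on each of $s$ components $C_i$ of $C(\R)$, and one zero on each of $r$ further components. Let $\eta\notin\R y$ be a section with $\eta(p_i)\eta(q_i)\leq0$ for all $i$. Then $\eta/y$ is real-fibered, $C(\R)$ has exactly $s+r$ components, and for no $i$ does $\eta$ vanish at both $p_i$ and $q_i$.
\end{lem}

\begin{proof}
Every nonzero real combination of $y$ and $\eta$ has a zero on $C_i$, hence at least two with multiplicity. It also has a zero on each of the $r$ further components. These are all its zeros, which proves the first two claims. A real-fibered function is unramified at real points. So each $C_i$ covers $\pp^1(\R)$ and contains a pole of $\eta/y$.
\end{proof}

The next proposition extends \cite[Thm.~5.4]{KLM}, which treats embedded surfaces with $r\leq1$.

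\begin{prop}\label{prop:M}
If $\ell(D)\geq s+n+1$, then $D$ is real-fibered.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:gen}, general points $p_i\in S_i$ impose independent conditions and lie on a point section $Z$. Some section $\eta$ vanishes at all $p_i$ but not on $Z$. Lemma~\ref{lem:weak}, applied on a curve section through $Z$, shows that $\eta(q_i)\neq0$ for all $i$. Add to $\eta$ a small section whose sign at each $p_i$ is opposite to that of $\eta(q_i)$. This shows that $Z$ is interlaced.
\end{proof}

For $\gamma=1$ there is one section fewer, and we need a result on canonical divisors. Totally real pencils on separating $(M-2)$-curves are constructed in \cite{Cop,LT,Man}, and holomorphic differentials are used to study separating morphisms in \cite{Ore}. The point of the following lemma is that it holds for every differential of the given shape.

\begin{lem}\label{lem:canon}
Let $C$ be a curve of genus $s+1\geq2$ and let $C_1,\ldots,C_s$ be distinct components of $C(\R)$. Let $y$ be a holomorphic differential with two distinct zeros $p_i,q_i$ on each $C_i$. A holomorphic differential $\eta$ with $\eta(p_i)\eta(q_i)<0$ for all $i$ exists if and only if $C$ is separating with exactly $s$ real components.
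\end{lem}

\begin{proof}
One implication follows from Lemma~\ref{lem:weak}. For the other, orient $C(\R)$ as the boundary of one half of $C(\C)$, and parametrise each $C_i$ by $\R/\Z$ accordingly. Differentials then become functions on $C(\R)$. Let $\Omega$ be the set of differentials that take both signs on each $C_i$. It is open, and its elements have exactly two simple zeros on each $C_i$. We label the zeros of $y\in\Omega$ so that $y'(p_i)>0>y'(q_i)$, and we call $y$ interlaced if $\eta$ exists.

\smallskip
\emph{Step 1. If some $\eta\notin\R y$ satisfies $\eta(p_i)\eta(q_i)\leq0$ for all $i$, then $y$ is interlaced.}
Let $Z$ be the zero set of $y$, and let $V\subset\R^Z$ be the image of $H^0(K_C)$. It has dimension $s$. By the Residue Theorem, $V$ is isotropic for the nondegenerate form
\[ \langle\xi,\eta\rangle=\sum_{z\in Z}\frac{\xi(z)\eta(z)}{y'(z)}, \]
so $V=V^\perp$. Let $O\subset\R^Z$ be the open orthant of vectors that are positive at all $p_i$ and negative at all $q_i$. By Lemma~\ref{lem:weak}, the function $\eta/y$ is real-fibered. It maps each half of $C(\C)$ to a half-plane, so its residues all have the same sign. Thus $\eta\in\overline O$ up to sign, and the same holds for every differential satisfying the hypothesis of this step.

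Suppose $V\cap O=\emptyset$. Separating these convex sets gives a nonzero $\xi\in V^\perp=V$ with $\xi\geq0$ on $Z$. All terms of $\langle\xi,\eta\rangle=0$ have the same sign, so $\xi$ vanishes wherever $\eta$ does not. By Lemma~\ref{lem:weak}, this gives $\xi(p_i)\xi(q_i)=0$ for all $i$. Hence $\xi\in\overline O$ up to sign. As $\xi\geq0$, it vanishes either at all $q_i$ or at all $p_i$. Then $\langle\xi,\xi\rangle\neq0$, a contradiction.

\smallskip
\emph{Step 2. Every $y\in\Omega$ is interlaced.}
Fix a Euclidean norm on $H^0(K_C)$ and let $\Omega_1\subset\Omega$ consist of the unit vectors. It is a manifold of dimension $s$. Being interlaced is an open condition. It is also closed by Step 1, as we may take $\eta$ of norm one and orthogonal to $y$. So the set $\Omega'\subset\Omega_1$ of differentials that are not interlaced is open and closed.

Let $\lambda_i(y)$ be the length of the arc of $C_i$ on which $y<0$. The map $\lambda:\Omega_1\to(0,1)^s$ is proper, because a limit of differentials whose lengths stay away from $0$ and $1$ takes both signs on each $C_i$. Its derivative is
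\[ d\lambda_i(\eta)=-\frac{\eta(p_i)}{|y'(p_i)|}-\frac{\eta(q_i)}{|y'(q_i)|}. \]
By Step 1, $d\lambda$ is injective at every point of $\Omega'$. So $\lambda(\Omega')$ is open and closed in $(0,1)^s$. If $\Omega'$ were nonempty, it would contain a sequence with $\lambda\to0$. A limit of this sequence is a nonzero differential that is nonnegative on $C(\R)$. But its integral over the boundary $C(\R)$ vanishes by Stokes' theorem. Hence $\Omega'=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mukai}]
On K3 surfaces we prove the theorem for all admissible $D$. By Riemann--Roch and vanishing, $\ell(D)=s+n$. A curve section $C$ has genus $s+1$ and $D|_C=K_C$. By Lemma~\ref{lem:gen}(1), the restriction $H^0(D)\to H^0(K_C)$ is surjective.

Assume $(1)$. The preimage of a general plane is a K3 surface, so $\gamma$ is odd and $r=4-4\gamma$ by Lemma~\ref{lem:nec}. Thus $r=0$, and the preimage of a general line satisfies $(2)$.

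Now let $X(\R)\simeq sS^n$, and call a curve section \emph{good} if it is separating with exactly $s$ real components. Lemma~\ref{lem:canon} says that a curve section containing a full point section $Z$ is good if and only if $Z$ is interlaced. Full point sections exist by Lemma~\ref{lem:gen}. So $(3)$ implies $(1)$ by Lemma~\ref{lem:degree}.

It remains to compare two curve sections $C$ and $C'$ meeting all the spheres. They contain tuples $p,p'\in S_1\times\cdots\times S_s$, each imposing independent conditions. If we move these tuples slightly, the curves can follow them without changing their topological type. So we may assume that $(p,p')$ is general. By Lemma~\ref{lem:gen}, the sections vanishing at $p_1',\ldots,p_j',p_{j+1},\ldots,p_s$ cut out a full point section $Z_j$. Likewise, the sections vanishing at $p_1',\ldots,p_j',p_j,\ldots,p_s$ cut out a curve section, and it contains $Z_{j-1}$ and $Z_j$. Hence either all of $Z_0,\ldots,Z_s$ are interlaced or none is. Since $Z_0\subset C$ and $Z_s\subset C'$, the curve $C$ is good if and only if $C'$ is. So $(2)$ implies $(3)$.
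\end{proof}

\section{K3 and Enriques surfaces}\label{sec:surf}
Let $X$ be a K3 or an Enriques surface. Let $\Lambda$ be $H^2(X(\C);\Z)$ modulo torsion, let $c$ be the action of conjugation, and put $\Lambda_-=\ker(1+c)$. Real divisor classes lie in $\Lambda_-$. We begin with two observations.

First, let $x\in\Lambda_-$ be a divisor class with $x^2>0$. After a change of sign, the group generated by reflections in $(-2)$-curves moves $x$ to a unique nef class. The elements that do so form a coset of a standard parabolic subgroup. This coset has a unique shortest element, which must commute with $c$. So \emph{$x$ becomes nef under an isometry commuting with $c$}.

Second, let $D$ be base-point free with $D^2>0$. It contracts disjoint trees of $(-2)$-curves. If $D$ is not admissible, one of these trees is invariant. The sum $R$ of its components is then a real divisor with
\begin{equation}\label{eq:root}
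R^2=-2,\qquad D.R=0,
\end{equation}
and $R(\R)$ is connected or empty.

For K3 surfaces we use the following special case of a congruence due to Mikhalkin \cite[Thm.~1, Add.~1, \S\S2.1, 3.2]{Mik}.

\begin{thm}[Mikhalkin]\label{thm:mik}
Let $X$ be a simply connected surface of signature $\sigma$ whose real part is a union of spheres. Let $C\subset X$ be a smooth curve with $[C]+[X(\R)]=w_2(X(\C))$. Put $e=\frac14(C^2+\chi(X(\R))-\sigma)$. Then $C(\R)$ bounds a subsurface $P\subset X(\R)$ with the following properties.
\begin{enumerate}
\item If $C$ is an $M$-curve, then $\chi(P)\equiv e\bmod8$.
\item If $C$ is an $(M-1)$-curve, then $\chi(P)\equiv e\pm1\bmod8$.
\item If $C$ is an $(M-2)$-curve and $\chi(P)\equiv e+4\bmod8$, then $C$ is separating.
\end{enumerate}
\end{thm}

We also recall Arnold's relation $y.cy\equiv y.[X(\R)]\bmod2$, valid for all integral classes $y$; see \cite{DIK}.

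\begin{prop}\label{prop:k3}
Let $X$ be a K3 surface with $X(\R)\simeq sS^2$. Every nef class $D$ with $D^2=2s$ and $D\equiv[X(\R)]\bmod2$ is real-fibered.
\end{prop}

\begin{proof}
By Nikulin's formulas for the real part \cite[Thm.~3.10.6]{Nik}, the group $\Lambda_-/(1-c)\Lambda$ has $\Z_2$-dimension $b_1(X(\R))=0$. So each $x\in\Lambda_-$ has the form $y-cy$. Then $D.x=2D.y$ and $x^2=2y^2-2y.cy$. Since $\Lambda$ is even, Arnold's relation gives
\[ D.x\equiv x^2\pmod4\qquad\text{for all }x\in\Lambda_-. \]
If $|D|$ had base points, its moving part would be a multiple of an elliptic curve class $E$ with $D.E=1$ \cite{SD}. The class $E$ would be real, which the congruence excludes. The congruence also excludes \eqref{eq:root}. So $D$ is admissible.

Let $C\in|D|$ be a smooth curve meeting all the spheres. It has genus $s+1$ and $s+k$ real components, with $k\in\{0,1,2\}$. In Theorem~\ref{thm:mik} we have $e=s+4$. A subsurface of $S^2$ bounded by $m\geq1$ circles has Euler characteristic between $2-m$ and $m$. Hence $|\chi(P)-s|\leq k$. This rules out $k=2$ and $k=1$. So $k=0$ and $\chi(P)=s$, and $C$ is separating. We conclude by Theorem~\ref{thm:mukai}, in its version for admissible classes.
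\end{proof}

\begin{prop}\label{prop:enr}
Let $X$ be an Enriques surface with $X(\R)\simeq sS^2\sqcup4\R\pp^2$. There is a nef class $D$ with $D^2=2s+4$ and $w(D)\neq0$ on all four planes. Every such class is real-fibered.
\end{prop}

\begin{proof}
Every element of $\Lambda_-$ comes from a real divisor class. Otherwise some complex class $L$ would have conjugate $L+K$. But conjugate classes have the same product modulo $2$ with a component $\R\pp^2$, whereas $K.[\R\pp^2]\equiv\chi(\R\pp^2)=1$.

By the Lefschetz formula, $\Lambda_-$ has rank $4-s$. It is even and hyperbolic, with discriminant group $\Z_2^a$, where $a$ is the rank of $1+c$ on $\Lambda/2\Lambda$. The total $\Z_2$-Betti number of $X(\C)$ is $16$, so the Borel--Swan inequality \cite{DIK} gives $2s+12\leq16-2a$. Thus $a\leq2-s$. The classification of $2$-elementary lattices \cite[Thm.~3.6.2]{Nik} now leaves only
\[ \Lambda_-=U\oplus\langle-2\rangle^{2-s}. \]
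Let $e,e'$ be an isotropic basis of $U$ with $e.e'=1$, and let the $\delta_i$ generate the other summands. Put $J=2U\oplus\langle-2\rangle^{2-s}$. This is the set of elements having even product with all of $\Lambda_-$.

View $w$ as a map $\Pic(X)\to\Z_2^4$. It carries the intersection form modulo $2$ to the standard form. So its values have even weight, and $w(K)=(1,1,1,1)$. The vectors of even weight modulo $w(K)$ form a nondegenerate plane. As the form on $\Lambda_-/2\Lambda_-$ has rank two, $w$ maps onto this plane. Hence a real class lies in $J$ if and only if its image under $w$ is $0$ or $w(K)$.

The element $2e+2e'-\sum\delta_i\in J$ has square $2s+4$. Move it to the nef cone by an isometry commuting with $c$, lift it to $\Pic(X)$, and add $K$ if necessary. This gives a class $D$ as required.

Now let $D$ be any such class. Then $D\in J$. If $|D|$ has base points, there is an effective isotropic class $E$ with $D.E=1$ \cite[Thm.~4.4.1]{CD}. If $E$ and $\overline E$ were numerically distinct, we would have $(E+\overline E)^2\geq2$, and the Hodge Index Theorem would give $4\geq2D^2\geq8$. So $E\in\Lambda_-$, and $D.E$ is even. Hence $|D|$ has no base points.

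Suppose that $R$ is a tree as in \eqref{eq:root}. Its real part meets at most one plane, and $w(R)$ has even weight. So $w(R)=0$ and $R\in J$. Write $D=2u+\sum d_i\delta_i$ and $R=2v+\sum r_i\delta_i$ with $u,v\in U$. Reducing $D^2$ and $R^2$ modulo $8$ shows that all $d_i$ are odd and that $\sum r_i$ is odd. Then $D.R\equiv2\bmod4$, a contradiction. So $D$ is admissible. Since $\ell(D)=s+3$, Proposition~\ref{prop:M} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
The real components of abelian and bielliptic surfaces are flat, so these surfaces have no real-fibered morphism. For K3 and Enriques surfaces, Lemma~\ref{lem:nec} gives $r=4-4\gamma$, with $\gamma$ odd in the first case and even in the second. Together with the rest of that lemma, this proves necessity. Sufficiency follows from Propositions~\ref{prop:k3} and~\ref{prop:enr}. In case $(1)$ we first move $D$ to the nef cone by an isometry commuting with $c$. Such an isometry fixes $[X(\R)]$, by Arnold's relation.
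\end{proof}

\section{Explicit constructions}\label{sec:ex}
Most rows of the table come from the classical perturbation of a sum of squares.

\begin{lem}\label{lem:sos}
Let $L$ be an ample line bundle on a possibly singular projective variety $W$ of dimension $n+1$. Let $a_0,\ldots,a_n\in H^0(L)$ meet transversally in $m$ smooth points of $W$, all real, and nowhere else. Let $F\in H^0(2L)$ be positive at these points. If $t>0$ is small and
\[ X=\{a_0^2+\cdots+a_n^2=tF\} \]
is smooth, then $(a_0:\cdots:a_n)$ is a finite real-fibered morphism on $X$, and $X(\R)\simeq mS^n$.
\end{lem}

\begin{proof}
The $a_j$ have no common zero on $X$, and they define a finite morphism of degree $2L^{n+1}=2m$. Near each of the $m$ points, the functions $a_j/\sqrt F$ are coordinates on $W$. In these coordinates $X(\R)$ is a round sphere, which covers $\pp^n(\R)$ twice. So every real point has $2m$ real preimages.
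\end{proof}

\begin{ex}[Double covers]\label{ex:double}
Let $L$ be ample and base-point free on a threefold $Y$, and let $a_1,a_2,a_3$ cut out $L^3$ distinct real points. Take for $W$ the projective cone over $(Y,L)$ and for $a_0$ the new coordinate. For general $F$, Lemma~\ref{lem:sos} gives a smooth double cover of $Y$, branched in $|2L|$, on which $L$ is real-fibered with $s=L^3$.

Let $Y$ be a del Pezzo threefold of degree $m\in\{2,\ldots,8\}$ and $L=-\frac12K_Y$. Then $\ell(L)=m+2$. By Lemma~\ref{lem:gen}, some point section contains $m-1$ real points, and its last point is then real too. We obtain all rows with $\gamma=1$ except 1-1. The flag threefold gives 2-6, and $(\pp^1)^3$ gives 3-1.

For the following pairs $(Y,L)$, suitable products of linear forms serve as $a_1,a_2,a_3$. The space $\pp^3$ with $\cO(1)$ and $\cO(3)$ gives 1-16 and the row 1-1 with $D=3H$. A quadric with $\cO(1)$ and $\cO(2)$ gives 1-14 and the row 1-2 with $D=2H$. Finally, $\pp^1\times\pp^2$ with $\cO(1,1)$ and $\cO(1,2)$ gives 2-18 and 2-2.
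\end{ex}

\begin{ex}[The family 1-11]\label{ex:veronese}
Let $W=\pp(1,1,1,2,3)$ with coordinates $x_1,x_2,x_3,y,a_0$, and put $a_i=x_i(y-x_i^2)$. The common zeros of $a_0,\ldots,a_3$ lie in the chart $y=1$, which is $\C^4/\pm1$. They are given by $a_0=0$ and $x\in\{0,\pm1\}^3$. Let $F$ be a general sextic that is positive at these points. The proof of Lemma~\ref{lem:sos} produces $27$ spheres in $\R^4$. Their images in $X$ are $13$ spheres and one $\R\pp^3$. As $(3H)^3=27$, the class $3H$ is real-fibered.
\end{ex}

\begin{ex}[The remaining rows]\label{ex:rest}
The identity of $\pp^3$ is real-fibered. So is the double cover $u^2=F$, where $F$ is a smooth positive definite quartic or sextic form. For the cubic, take a smooth small perturbation of $x_4(x_4^2-x_0^2-\cdots-x_3^2)=0$ and forget the coordinate $x_4$.
\end{ex}

\section{Deformations}\label{sec:def}
We now let the spheres of Lemma~\ref{lem:sos} have very different sizes. Consider the following five pairs $(W,L)$.
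\begin{center}
\begin{tabular}{|c|l|c|c|l|}
\hline
&$W$&$L$&$m$&smooth members of $|2L|$\\\hline
(a)&$\pp^3$&$\cO(3)$&27&sextic surfaces\\
(b)&$\pp^4$&$\cO(2)$&16&family 1-2\\
(c)&$\pp(1,1,1,1,3)$&$\cO(3)$&27&family 1-1\\
(d)&cone over $(\pp^1\times\pp^2,\cO(1,2))$&$\cO(1)$&12&family 2-2\\
(e)&$\pp(1,1,1,2,3)$&$\cO(3)$&14&family 1-11\\\hline
\end{tabular}
\end{center}
As the sections $a_0,\ldots,a_n$ we take the forms $x_i(x_i^2-x_0^2)$ in (a), the same forms and the last coordinate in (c), and the forms $x_i^2-x_0^2$ in (b). In (d) and (e) we take those of Examples~\ref{ex:double} and~\ref{ex:veronese}. Let $Z=\{z_1,\ldots,z_m\}$ be their common zeros. In (e), let $z_m$ be the origin of the chart $y=1$. Near this point we compute in $\C^4$, where sections of $L$ are odd functions and sections of $2L$ are even.

Sections of $2L$ take arbitrary values on $Z$. Outside of case (d), this is Lagrange interpolation on a grid. In (d) it follows from the Koszul complex on $\pp^1\times\pp^2$, as $H^1(\cO(1,2))$, $H^2(\cO)$ and $H^3(\cO(-1,-2))$ vanish.

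Replace the $a_j$ by a general basis of their span. By Bertini's theorem, the hypersurface $\sum a_j^2=0$ is smooth outside $Z$, and $\Gamma=\{a_1=\cdots=a_n=0\}$ is a smooth irreducible curve. \emph{The curve $\Gamma$ has genus at least three and is not hyperelliptic.} Indeed, in (a)--(c) it is an intersection of two cubics in $\pp^3$ or of three quadrics in $\pp^4$. In (d) and (e) it has genus three and projects birationally onto a plane quartic, since its equations are linear in the eliminated variables. The homogeneous coordinate ring of $W$ is Cohen--Macaulay. So the sections of $L$ vanishing on $\Gamma$ are spanned by $a_1,\ldots,a_n$, and all sections of $L$ on a smooth member of $|2L|$ come from $W$.

For small $F\in H^0(2L)$, put $X_F=\{\sum a_j^2=F\}$. Trivialise $L$ near each $z_i$. The function $\sum a_j^2-F$ has a unique critical point $z_i(F)$ near $z_i$. It is a nondegenerate real minimum, and we denote its value by $-\mu_i(F)$. The derivative of $\mu=(\mu_1,\ldots,\mu_m)$ at $0$ is evaluation on $Z$, so $\mu$ is a submersion. In a suitable small neighbourhood of $0$, the set
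\[ \mathcal U=\{F:\ \mu_i(F)>0\text{ for all }i\} \]
is therefore connected. For $F\in\mathcal U$, the variety $X_F$ is smooth and has exactly one real component near each $z_i$, and no others. That component shrinks to $z_i(F)$ when $\mu_i(F)\to0$.

\begin{lem}\label{lem:nodes}
There is an arbitrarily small $F_*$ with $\mu_1(F_*)>0$ and $\mu_i(F_*)=0$ for $i\geq2$, such that the sections of $L$ vanishing at $z_2(F_*),\ldots,z_m(F_*)$ form a space of dimension at most $n$.
\end{lem}

\begin{proof}
Choose a smooth path $F_t$ with $F_0=0$ and $\mu(F_t)=(t,0,\ldots,0)$. Let $V_t$ be the space of sections of $L$ vanishing at $z_i(F_t)$ for all $i\geq2$. For $a\in V_0$, the function $a/a_0$ on $\Gamma$ has at most a simple pole at $z_1$, so it is constant. Thus $V_0$ is spanned by $a_0,\ldots,a_n$.

Suppose that $\dim V_t\geq n+1$ for all small $t\geq0$. By semicontinuity the dimension is then constant. So there are sections $a_j(t)\in V_t$, depending smoothly on $t$, with $a_j(0)=a_j$. Consider
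\[ G_t=\sum_j a_j(t)^2-\Big(\sum_j a_j^2-F_t\Big). \]
This section and its differential vanish at $z_i(F_t)$ for $i\geq2$. Since $G_0=0$, the derivative $\dot G$ at $t=0$ vanishes together with its differential at $z_2,\ldots,z_m$. On the other hand, $\dot G(z_1)=\dot F(z_1)=1$. So $\dot G/a_0^2$ is a function on $\Gamma$ whose only pole is a double pole at $z_1$. This is impossible, as $\Gamma$ is not hyperelliptic.
\end{proof}

\begin{prop}\label{prop:def}
The class $L$ is real-fibered on $X_F$ for some $F\in\mathcal U$. It is not real-fibered for any $F\in\mathcal U$ close enough to $F_*$.
\end{prop}

\begin{proof}
The first claim is Lemma~\ref{lem:sos}, or Example~\ref{ex:veronese} in case (e). For the second, let $F_k\to F_*$ in $\mathcal U$, and suppose that a subspace $V_k\subset H^0(L)$ of dimension $n+1$ defines a real-fibered morphism on $X_{F_k}$. Each real component covers $\pp^n(\R)$, so every element of $V_k$ has a zero on every component. A limit of the $V_k$ in the Grassmannian therefore vanishes at $z_2(F_*),\ldots,z_m(F_*)$. This contradicts Lemma~\ref{lem:nodes}.
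\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
The list is Proposition~\ref{prop:list}, and Section~\ref{sec:ex} realises every row. All classes in the table are ample and base-point free. In the rows with $\gamma=0$ we have $\ell(D)=s+4$, so $(1)$ follows from Proposition~\ref{prop:M}. Part $(2)$ is Theorem~\ref{thm:mukai}.

In a real family of Fano threefolds, the conditions \eqref{eq:top} are locally constant. By Kodaira vanishing, sections of $D$ extend to nearby fibers. So a curve section meeting all the spheres deforms with $X$ and keeps its topological type. As the criterion in $(2)$ can be tested on any such curve, it is locally constant too. Since the family and $(s,r)$ determine $D$, this proves invariance in the rows with $\gamma\leq1$. For the same reason, cases (b)--(e) of Proposition~\ref{prop:def} prove that invariance fails in the other four rows.
\end{proof}

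\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
A variety has a hyperbolic embedding exactly when it has a very ample real-fibered class. The classes in the table are very ample, except for $H$ on the quartic double solid, the sextic double solid and the double quadric \cite{IP}. These three families each occur in a second row, with a very ample class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noahlfors}]
If $\Pic(X'_\C)$ is generated by the hyperplane class, then the equality $D^n=2s+r$ leaves at most one candidate for a real-fibered class. For $n=3$ the theorem thus follows from case (b) of Proposition~\ref{prop:def}. For $n=2$ we use case (a). The second claim of that proposition holds on a nonempty open set, and by the Noether--Lefschetz Theorem this set contains a sextic whose Picard group is generated by the hyperplane class.

Let $n\geq4$. With the notation of case (b), and with $L$ trivialised by $x_0^2$, consider the quartic forms
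\[ Q_F=a_0^2+\cdots+a_3^2-F+\sum_{j=5}^{n+1}(x_j^2-x_0^2)^2,\qquad F\in\mathcal U. \]
They have no real singular points, and their real zero sets consist of $2^{n+1}$ spheres. Real quartics with a pair of conjugate singular points form a set of codimension at least two. So sufficiently small smooth perturbations of the $Q_F$ are all rigidly isotopic. The only candidate for a real-fibered class on them is $\cO(2)$. By Lemma~\ref{lem:sos}, it is real-fibered on some of them.

When $F\to F_*$, the spheres belonging to $i\geq2$ shrink to the points $(z_i(F_*),\pm1,\ldots,\pm1)$. Modulo the $n-3$ forms $x_j^2-x_0^2$, a quadric through all these points can be written as
\[ q+\sum_{j\geq5}l_jx_j+\sum_{5\leq j<k}c_{jk}x_jx_k, \]
where $q$ and the $l_j$ are forms in $x_0,\ldots,x_4$. Varying the signs shows that $c_{jk}=0$, and that $q$ and the $l_j$ vanish at $z_2(F_*),\ldots,z_{16}(F_*)$. These points span $\pp^4$, so $l_j=0$. By Lemma~\ref{lem:nodes}, $q$ lies in a space of dimension at most three. So at most $n$ independent quadrics pass through the limit points. As in Proposition~\ref{prop:def}, the class $\cO(2)$ is not real-fibered on small smooth perturbations of $Q_F$ when $F$ is close to $F_*$.
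\end{proof}

If a threefold has a real-fibered morphism, then $X(\R)$ is homologous to zero in $X(\C)$ modulo $2$, because this holds for $\pp^3$. By Theorem~\ref{thm:fano}, adding this condition does not give a criterion in the last four rows of the table. We leave open whether it can replace the condition on curve sections in the middle rows.

\begin{qu}
Let $X$ belong to a row of Table~\ref{tb:list} with $\gamma=1$. If $X(\R)$ is zero in $H_3(X(\C);\Z_2)$, is $-K$ real-fibered?
\end{qu}

\end{document}
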